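\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\oN}{\overline N}
\newcommand{\ho}{\mathring h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rigidity of stable liquid bridges between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study capillary hypersurfaces in $\R^{n+1}$ which are stable under volume constraint and are supported by two non-concentric spheres, or by a sphere and a hyperplane. For arbitrary radii and contact angles, we show that such a hypersurface is rotationally symmetric or totally umbilical, provided that either $n\ge4$, or $n=2$ and it is an embedded ring. For $n\ge 4$ there is no restriction on the topology, and the result extends to more supporting spheres and to singular local minimizers.
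\end{abstract}
\maketitle

\section{Introduction}

A drop of liquid held between two solid balls is the basic model for the cohesion of wet granular matter. Let $\Omega\subset\R^{n+1}$, $n\geq2$, be the region available to the liquid, and let $S_1,\dots,S_k$ be the walls which bound it. In the absence of gravity, the free energy of a drop $E\subset\Omega$ is
\begin{equation}\label{energy}
\mathcal F(E)=P(E;\Omega)-\sum_{j=1}^k\cos\theta_j\,P(E;S_j),\qquad \theta_j\in(0,\pi).
\end{equation}
If $E$ is critical for $\mathcal F$ at fixed volume, its free surface has constant mean curvature and meets $S_j$ at the angle $\theta_j$. Such a surface is called capillary. It is called stable if the second variation of $\mathcal F$ at fixed volume is nonnegative. See \cite{Fin86} for the physical background.

Much is known when the walls are flat. Between parallel planes, embedded bridges are rotationally symmetric by the method of moving planes \cite{Wen80}, and their stability was studied by Athanassenas \cite{Ath87} and Vogel \cite{Vog87}. Ainouz--Souam \cite{AS16} proved rotational symmetry for stable immersed surfaces of genus zero in a slab. In a wedge, embedded bridges of ring type are spherical, by McCuan \cite{McC97} and Park \cite{Par05}. For a single spherical wall, Wang--Xia \cite{WX19} showed that stable capillary hypersurfaces in a ball are totally umbilical, and Xia--Zhang \cite{XZ21} extended this to local minimizers with singularities.

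Two spherical walls behave differently. Rotationally symmetric bridges, which are pieces of Delaunay surfaces, have been studied at length, see Orr--Scriven--Rivas \cite{OSR75} and Vogel \cite{Vog06,Vog13,Vog14}. But the symmetry can break: every round sphere which cuts both walls does so at constant angles, whether or not its center lies on the axis. The natural question is therefore whether \emph{every stable bridge is either rotationally symmetric or spherical}. To our knowledge this has been open, even for embedded rings in $\R^3$.

\begin{definition}\label{def-walls}
A \emph{wall} is a round sphere or a hyperplane. We write
\[
S_j=\{\Phi_j=0\},\qquad \Phi_j(x)=\frac{\kappa_j}{2}|x|^2+\ip{b_j}{x}+c_j,\qquad |b_j|^2-2\kappa_jc_j=1 .
\]
The walls $S_1,\dots,S_k$ are \emph{independent} if $S_1$ is a sphere and, when the origin is placed at its center, $b_2,\dots,b_k$ are linearly independent. Their \emph{axis} is $Z=\operatorname{span}\{b_2,\dots,b_k\}$.
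\end{definition}

Spheres are independent exactly when their centers are affinely independent, and then $Z$ is the affine span of the centers. A sphere and a hyperplane are always independent. We call a hypersurface \emph{rotational} if all infinitesimal rotations about $Z$ are tangent to it. For a compact capillary hypersurface, this means that its image is invariant under the rotations about $Z$.

Our main result is the following.

\begin{theorem}\label{main}
Let $M^n$ be a compact connected immersed stable capillary hypersurface in $\R^{n+1}$, supported by two independent walls $S_1,S_2$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\ge4$.
\item $n=2$, $M$ is an annulus with one boundary curve on each wall, and at least one of these curves is simple.
\item $M$ is embedded and symmetric about a hyperplane containing $Z$.
\end{enumerate}
Then $M$ is either rotational, and so part of a Delaunay hypersurface with axis $Z$, or part of a sphere or a hyperplane.
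\end{theorem}

Nothing is assumed on the radii, the mutual position of the walls, the contact angles or the mean curvature. Thus the question is settled completely for $n\ge4$, and for embedded bridges of ring type in $\R^3$. We do not settle it for $n=3$, or for other surfaces in $\R^3$, unless there is a mirror symmetry.

The proof of (i) allows more walls and a singular set. A set $E\subset\Omega$ of finite perimeter is a \emph{volume-constrained local minimizer} if, for some $\delta>0$, we have $\mathcal F(E)\le\mathcal F(F)$ whenever $F\subset\Omega$, $|F|=|E|$ and $|F\Delta E|<\delta$.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^{n+1}$ be a domain bounded by $k\le n-2$ pairwise disjoint independent walls. Let $E\subset\Omega$ be a bounded volume-constrained local minimizer of \eqref{energy}. Then each component of the regular part of $\overline{\p E\cap\Omega}$ is rotational or totally umbilical.
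\end{theorem}

The strategy is as follows. We first construct, for every $a\perp Z$, a function which satisfies the Robin condition of the second variation on all walls at once, and which the Jacobi operator maps to $|\ho|^2\ip xa$. Here $\ho$ is the traceless second fundamental form. For one wall this is the Minkowski-type test function of Wang--Xia \cite{WX19}. Instead of inserting it into the stability inequality, we pair it with the Jacobi fields of rotations. This gives the integral formula of Proposition \ref{prop-orth}.

The role of stability is to give the integrand in that formula a sign. Under a mirror symmetry this is close in spirit to the use of M\"obius fields by Milman--Neeman \cite{MN22}. Without one, we first create a partial symmetry, by summing the second variation over the conformal fields of suitably balanced subspheres. Such trace arguments go back to Lawson--Simons \cite{LS73} and Xin \cite{Xin80}.

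For rings in $\R^3$ we use a different Jacobi field, the derivative of the conformal factor in curvature line coordinates. For closed tori, fields of this kind were used by Ritor\'e--Ros \cite{RR92}, and for capillary annuli the coordinates appear in Wente \cite{Wen95}. We combine it with the four vertex theorem and a count of nodal domains, as in \cite{AS16}.

Section \ref{sec2} fixes the setting and recalls the regularity of local minimizers. Section \ref{sec3} treats cut-off functions and Jacobi fields. The integral formula and case (iii) are proved in Section \ref{sec4}, case (i) and Theorem \ref{main2} in Section \ref{sec5}, and case (ii) in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
The walls $S_1,\dots,S_k$ are always independent, and $b_1=0$. We set
\[
V=Z^\perp,\qquad \dim V=n+2-k .
\]
Since $|D\Phi_j|^2=1+2\kappa_j\Phi_j$, the field $\oN_j=D\Phi_j=\kappa_jx+b_j$ is a unit normal of $S_j$. Here $D$ is the Euclidean derivative.

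Let $x\colon M^n\to\R^{n+1}$ be a smooth immersion of a connected manifold with boundary, not necessarily compact. We denote by $\nu$ a unit normal, by $\mu$ the outward unit conormal, and by $\nabla,\Delta$ the gradient and Laplacian of $M$. We put $h(X,Y)=\ip{D_X\nu}{Y}$, $H=\operatorname{tr}h$, and $|\ho|^2=|h|^2-H^2/n$. For $a\in\R^{n+1}$ we write $x_a=\ip xa$, $\nu_a=\ip\nu a$, $\mu_a=\ip\mu a$. The superscript $T$ denotes the part tangent to $M$.

\subsection{Stable capillary hypersurfaces}
We say that $M$ is \emph{capillary} if $H$ is constant and $\p M=\Gamma_1\sqcup\dots\sqcup\Gamma_k$, where each $\Gamma_j$ is a possibly empty union of components of $\p M$, $x(\Gamma_j)\subset S_j$, and
\begin{equation}\label{angle}
\oN_j=-\cos\theta_j\,\nu+\sin\theta_j\,\mu\quad\text{on }\Gamma_j .
\end{equation}
The sign of $\Phi_j$ is chosen so that $\oN_j$ points out of the container. We have the standard identities
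\begin{equation}\label{basic}
\Delta x=-H\nu,\qquad\Delta\nu=-|h|^2\nu,\qquad \Delta\ip x\nu=H-|h|^2\ip x\nu .
\end{equation}
The interior of $M$ is real analytic. Hence either $M$ is totally umbilical, or $\ho\ne0$ on a dense open set.

Differentiating $\ip{\nu}{\oN_j}=-\cos\theta_j$ along $\Gamma_j$ shows that $\mu$ is a principal direction:
\begin{equation}\label{principal}
D_\mu\nu=h_{\mu\mu}\,\mu,\qquad h_{\mu\mu}=h(\mu,\mu).
\end{equation}
Since $b_j\in Z$, the product of \eqref{angle} with $a\in V$ gives
\begin{equation}\label{mua}
\sin\theta_j\,\mu_a=\kappa_jx_a+\cos\theta_j\,\nu_a\quad\text{on }\Gamma_j .
\end{equation}

Let $L=\Delta+|h|^2$, and define
\[
Q(f)=\int_M\big(|\nabla f|^2-|h|^2f^2\big)-\int_{\p M}qf^2,\qquad
q=\frac{\kappa_j+\cos\theta_j\,h_{\mu\mu}}{\sin\theta_j}\ \text{ on }\Gamma_j .
\]
This is the second variation of \eqref{energy}, see Ros--Souam \cite{RS97}. We write $Q(\cdot,\cdot)$ for the associated bilinear form. For vector valued $f$, $Q(f)$ is the sum over the components in an orthonormal basis. We say that $M$ is \emph{stable} if the Poincar\'e-type inequality
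\begin{equation}\label{stable}
Q(f)\ge0\quad\text{whenever}\quad\int_Mf=0
\end{equation}
holds for Lipschitz functions $f$ with compact support. The support may meet $\p M$.

\begin{definition}\label{def-finite}
A capillary hypersurface $M$ is of \emph{finite type} if
\begin{enumerate}[label=(\alph*)]
\item $x(M)$ is bounded and $M$ has finite area;
\item there are compactly supported Lipschitz functions $0\le\eta_i\le1$, equal to $1$ on any given compact set for large $i$, with $\int_M|\nabla\eta_i|^2\to0$;
\item $\int_M|h|^2<\infty$.
\end{enumerate}
\end{definition}

A compact capillary hypersurface is of finite type, with $\eta_i\equiv1$. Throughout, $\chi$ is a fixed smooth function with compact support in the interior of $M$ and $\int_M\chi=1$.

\subsection{Local minimizers}
We use the following regularity theorem of De Philippis--Maggi \cite{DPM15,DPM17}, in the form recorded in \cite[Section 2]{XZ21}.

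\begin{theorem}\label{reg}
Let $E$ be a bounded volume-constrained local minimizer of \eqref{energy} in a domain with smooth boundary, and let $\Sigma=\overline{\p E\cap\Omega}$, where $E$ is normalized so that $\p E=\overline{\p^*E}$. There is a compact set $\operatorname{sing}\Sigma$ with $\mathcal H^{n-2}(\operatorname{sing}\Sigma)=0$ such that $\Sigma\setminus\operatorname{sing}\Sigma$ is a smooth hypersurface with boundary in $\p\Omega$, has constant mean curvature, and satisfies \eqref{angle}. Moreover $\mathcal H^n(\Sigma\cap B_r(y))\le Cr^n$ for all $y$ and all small $r$.
\end{theorem}

Each component of the regular part satisfies \eqref{stable}. Indeed, this only involves variations supported away from the singular set, see \cite{RS97} and \cite[Section 4]{XZ21}.

\section{Cut-off functions and Jacobi fields}\label{sec3}

For smooth $f$ and compactly supported Lipschitz $\eta$, integration by parts gives
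\begin{equation}\label{ims}
Q(\eta f)=\int_M|\nabla\eta|^2f^2-\int_M\eta^2fLf+\int_{\p M}\eta^2f(\p_\mu f-qf).
\end{equation}
We first check that local minimizers fit Definition \ref{def-finite}. The cut-off functions are those of \cite[Lemma 3.1]{XZ21}, and the function $g$ below is modelled on a test function of \cite{AS16}.

\begin{lemma}\label{lem-finite}
In the setting of Theorem \ref{main2}, each component $M$ of the regular part is of finite type.
\end{lemma}

\begin{proof}
Property (a) is clear. For (b), cover $\operatorname{sing}\Sigma$ by finitely many balls $B_{r_l}(y_l)$ centered on it, with $r_l<\epsilon$ and $\sum r_l^{n-2}<\epsilon$. Let $\eta$ be the minimum of the functions $\min\{1,(|x-y_l|/r_l-1)^+\}$. Then $\eta$ has compact support in $M$, it equals $1$ at distance more than $2\epsilon$ from $\operatorname{sing}\Sigma$, and $\int_M|\nabla\eta|^2\le C\sum r_l^{n-2}\le C\epsilon$.

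We turn to (c). Constants $C$ will not depend on $i$. As the walls are disjoint, there are smooth vector fields $Y$ and $X$ on $\R^{n+1}$ with $Y=\oN_j$ and $X=\cos\theta_j\,\oN_j$ on $S_j$, and $\sup|X|<1$. The divergence theorem for $\eta_i^2Y^T$, together with $\ip Y\mu=\sin\theta_j$, gives $\int_{\p M}\eta_i^2\le C$.

Put $g=1+\ip X\nu$, so that $0<c\le g\le2$. By \eqref{basic},
\[
Lg\ge|h|^2-C(1+|h|)\geq\tfrac12|h|^2-C .
\]
By \eqref{angle}, $\sin\theta_j\ip X\mu=\cos\theta_j\,g$ on $\Gamma_j$. So by \eqref{principal} the terms containing $h_{\mu\mu}$ cancel in $\p_\mu g-qg$, and $|\p_\mu g-qg|\le C$. Now \eqref{ims} yields
\[
Q(\eta_ig)\le C-\frac c2\int_M\eta_i^2|h|^2 .
\]
On the other hand, the numbers $t_i=\int_M\eta_ig$ are bounded, $Q(\eta_ig,\chi)$ is independent of $i$ for large $i$, and $Q(\eta_ig-t_i\chi)\ge0$. Hence $Q(\eta_ig)\ge-C$, and (c) follows from Fatou's lemma.
\end{proof}

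From now on $M$ is a capillary hypersurface of finite type. A \emph{Jacobi field} is a bounded smooth function $u$ with $Lu=0$ on $M$ and $\p_\mu u=qu$ on $\p M$. Its \emph{nodal domains} are the components of $\{u\ne0\}\subset M$.

\begin{lemma}\label{lem-rot}
For $a,b\in V$, the function $u_{ab}=x_a\nu_b-x_b\nu_a$ is a Jacobi field.
\end{lemma}

\begin{proof}
By \eqref{basic}, $L(x_a\nu_b)=-H\nu_a\nu_b+2h(a^T,b^T)$. This is symmetric in $a$ and $b$, so $Lu_{ab}=0$. By \eqref{principal},
\[
\p_\mu u_{ab}=\mu_a\nu_b-\mu_b\nu_a+h_{\mu\mu}(x_a\mu_b-x_b\mu_a).
\]
Inserting \eqref{mua}, we get $\sin\theta_j\,\p_\mu u_{ab}=(\kappa_j+\cos\theta_j\,h_{\mu\mu})u_{ab}$.
\end{proof}

By definition, $M$ is rotational exactly when all the $u_{ab}$ vanish. The next lemma is Courant's nodal domain argument in our setting.

\begin{lemma}\label{lem-nodal}
Let $M$ be stable and let $u$ be a Jacobi field. Let $U_1,U_2$ be disjoint unions of nodal domains of $u$, and let $v=(\alpha_1\mathbf 1_{U_1}+\alpha_2\mathbf 1_{U_2})u$ with $\alpha_1,\alpha_2\in\R$. If $\int_Mv=0$ and $v$ vanishes on a nonempty open set, then $v\equiv0$. In particular, $u$ has at most two nodal domains.
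\end{lemma}

\begin{proof}
The function $v$ is bounded and locally Lipschitz. Testing the equation of $u$ with $\eta_i^2(\alpha_1^2\mathbf 1_{U_1}+\alpha_2^2\mathbf 1_{U_2})u$, we find
\[
Q(\eta_iv)=\int_M|\nabla\eta_i|^2v^2\to0 .
\]
Also $\epsilon_i=\int_M\eta_iv\to0$. Let $\xi$ be smooth with compact support and mean zero. Apply \eqref{stable} to $\eta_iv-\epsilon_i\chi+t\xi$ and let $i\to\infty$. This gives $2tQ(v,\xi)+t^2Q(\xi)\ge0$ for all $t$, so $Q(v,\xi)=0$. Thus $Lv$ is constant in the weak sense in the interior. The constant is zero because $v$ vanishes on an open set. Then $v$ is analytic in the interior, and so $v\equiv0$.

If $u$ had three nodal domains, we could take two of them as $U_1,U_2$ and choose $(\alpha_1,\alpha_2)\ne0$ with $\int_Mv=0$. This contradicts the first assertion.
\end{proof}

\section{A Minkowski-type formula for several walls}\label{sec4}

The vectors $(b_j,-\kappa_j)$ form a basis of $Z\times\R$. Hence there are $b_0\in Z$ and $c_0\in\R$ with
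\begin{equation}\label{system}
\ip{b_0}{b_j}-\kappa_jc_0-\frac Hn\,c_j=-\cos\theta_j,\qquad j=1,\dots,k .
\end{equation}
We define
\[
\Psi(x)=\frac H{2n}|x|^2+\ip{b_0}{x}+c_0,\qquad \zeta=1-\ip{D\Psi}{\nu},
\]
and, for $a\in V$,
\[
\varphi_a=\zeta\,x_a+\Psi\,\nu_a .
\]
Thus $x_a-\varphi_a$ is the normal component of the conformal Killing field $x_aD\Psi-\Psi a$.

\begin{lemma}\label{lem-phi}
We have $L\varphi_a=|\ho|^2x_a$ on $M$, and $\p_\mu\varphi_a=q\varphi_a$ on $\p M$.
\end{lemma}

\begin{proof}
By \eqref{basic},
\[
L\zeta=|\ho|^2,\qquad \ip{\nabla\zeta}{X}=-h(\nabla\Psi,X),\qquad\Delta\Psi=H\zeta .
\]
Therefore
\begin{align*}
L(\zeta x_a)&=|\ho|^2x_a-H\zeta\nu_a-2h(\nabla\Psi,a^T),\\
L(\Psi\nu_a)&=H\zeta\nu_a+2h(\nabla\Psi,a^T),
\end{align*}
and the first assertion follows by addition.

Expanding, we see that $\ip{D\Psi}{D\Phi_j}-\kappa_j\Psi-\frac Hn\Phi_j$ is constant on $\R^{n+1}$ and equals the left side of \eqref{system}. On $\Gamma_j$, in view of \eqref{angle}, this reads
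\begin{equation}\label{psimu}
\sin\theta_j\,\p_\mu\Psi=\kappa_j\Psi-\cos\theta_j\,\zeta .
\end{equation}
By \eqref{principal},
\[
\p_\mu\varphi_a=\mu_a(\zeta+h_{\mu\mu}\Psi)+\p_\mu\Psi\,(\nu_a-h_{\mu\mu}x_a).
\]
Inserting \eqref{mua} and \eqref{psimu}, we obtain
\begin{align*}
\sin\theta_j\,\p_\mu\varphi_a
&=(\kappa_jx_a+\cos\theta_j\,\nu_a)(\zeta+h_{\mu\mu}\Psi)
+(\kappa_j\Psi-\cos\theta_j\,\zeta)(\nu_a-h_{\mu\mu}x_a)\\
&=(\kappa_j+\cos\theta_j\,h_{\mu\mu})\,\varphi_a .\qedhere
\end{align*}
\end{proof}

The following formula does not require stability.

\begin{proposition}\label{prop-orth}
Let $M$ be a capillary hypersurface of finite type supported by independent walls. Then
\begin{equation}\label{orth}
\int_M|\ho|^2\,x_a\,u_{bc}=0\qquad\text{for all }a,b,c\in V.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=u_{bc}\nabla\varphi_a-\varphi_a\nabla u_{bc}$. By Lemmas \ref{lem-rot} and \ref{lem-phi}, $\operatorname{div}Y=|\ho|^2x_au_{bc}$ on $M$ and $\ip Y\mu=0$ on $\p M$. Hence
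\[
\int_M\eta_i\,|\ho|^2x_au_{bc}=-\int_M\ip{\nabla\eta_i}{Y}.
\]
Since $|Y|\le C(1+|h|)\in L^2(M)$, the right side tends to zero. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(iii)}]
Let $\sigma$ be the reflection in $a^\perp$, where $a\in V$ is a unit vector, and let $\sigma(M)=M$. Suppose that $M$ is not totally umbilical.

Since $M$ is connected, it meets $a^\perp$. At a point of $M\cap a^\perp$ the tangent space is invariant under $\sigma$, so either $\nu=\pm a$ or $\nu_a=0$. In the first case $M$ is locally a symmetric graph over $a^\perp$, hence locally flat, which is excluded. Thus $\nu_a=0$ on $M\cap a^\perp$. By connectedness, $\nu\circ\sigma=\sigma\nu$.

Let $b\in V\cap a^\perp$. Then $u_{ab}$ is odd under $\sigma$ and vanishes on $M\cap a^\perp$, so its nodal domains come in mirror pairs. By Lemma \ref{lem-nodal} there is at most one pair. Hence $x_au_{ab}$ does not change sign, and \eqref{orth} gives $x_au_{ab}\equiv0$. As $x_a\ne0$ on a dense set, $u_{ab}\equiv0$. Finally, for $b,c\in V\cap a^\perp$ we have $x_au_{bc}=x_bu_{ac}-x_cu_{ab}=0$. So $M$ is rotational.
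\end{proof}

\section{Stable hypersurfaces of arbitrary topology}\label{sec5}

For a subspace $W\subset V$, let $x_W$ and $\nu_W$ be the orthogonal projections of $x$ and $\nu$ to $W$. Since $M$ is a hypersurface,
\begin{equation}\label{rank}
\operatorname{rank}dx_W\ge\dim W-1\quad\text{at every point of }M .
\end{equation}
Stability forces symmetry with respect to a hyperplane $W$ of $V$.

\begin{proposition}\label{prop-sym}
Let $M$ be stable and of finite type, and let $\dim V\ge4$. Then there is a unit vector $e\in V$ such that $x_W\wedge\nu_W\equiv0$ for $W=V\cap e^\perp$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Balancing.}
Let $e\in V$ be a unit vector and $W=V\cap e^\perp$. Put $r=|x_W|$. Where $r>0$, set
\[
\vartheta=\frac{x_W}{r},\qquad \nu'=\nu_W-\ip\nu\vartheta\vartheta,\qquad f=r\,\nu',
\]
and set $f=0$ where $r=0$. As a function of $(x_W,\nu_W)$, $f$ is linear in $\nu_W$, and it is homogeneous of degree one and smooth away from the origin in $x_W$. Hence $f\colon M\to W$ is bounded and locally Lipschitz, and it depends continuously on $e$.

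The map $m(e)=\int_Mf$ on the unit sphere of $V$ is continuous and even, and $m(e)\perp e$. Suppose that $m$ has no zero. Then $m/|m|$ is homotopic to the identity through the maps $e\mapsto\cos t\,e+\sin t\,m(e)/|m(e)|$, so it has degree one. But an even map of a sphere to itself has even degree. We may therefore fix $e$ with $\int_Mf=0$.

\textbf{Step 2. Comparison with the rotation fields.}
Let $u=x_W\wedge\nu_W$, a map into $\Lambda^2W$. Its components are Jacobi fields by Lemma \ref{lem-rot}. Where $r>0$ we have $u=\vartheta\wedge f$ and $f\perp\vartheta$. Thus $|u|=|f|$ on all of $M$.

By \eqref{rank}, $r>0$ almost everywhere. At such a point, for a tangent vector $X$,
\[
D_Xu=D_X\vartheta\wedge f+\vartheta\wedge D_Xf .
\]
The two terms are orthogonal, because $D_X\vartheta$ and $f$ are perpendicular to $\vartheta$. Using $\ip{D_Xf}{\vartheta}=-\ip{f}{D_X\vartheta}$, we get
\[
|D_Xu|^2=|D_X\vartheta|^2|f|^2+|D_Xf|^2-2\ip{D_X\vartheta}{f}^2 .
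\]
The vector $rD_X\vartheta$ is the projection of $X$ to $W\cap\vartheta^\perp$. This space has dimension $\dim V-2$, and the projection of $\nu$ to it is $\nu'$. Put $\tau=|\nu'|^2$, and sum over an orthonormal basis $X_1,\dots,X_n$ of the tangent space. Then
\[
\sum_l|D_{X_l}\vartheta|^2|f|^2=(\dim V-2-\tau)\tau,\qquad
\sum_l\ip{D_{X_l}\vartheta}{f}^2=\sum_l\ip{X_l}{\nu'}^2=\tau-\tau^2 .
\]
Consequently
\begin{equation}\label{compare}
|\nabla f|^2-|\nabla u|^2=-(\dim V-4)\,\tau-\tau^2\le-\tau^2 .
\end{equation}

\textbf{Step 3. Use of stability.}
Since $|f|=|u|$, all terms of $Q(\eta_if)$ and $Q(\eta_iu)$ agree, including the boundary terms, except for $\eta_i^2|\nabla f|^2$ and $\eta_i^2|\nabla u|^2$. By \eqref{ims} and \eqref{compare},
\[
Q(\eta_if)\le\int_M|\nabla\eta_i|^2|u|^2-\int_M\eta_i^2\tau^2\longrightarrow-\int_M\tau^2 .
\]
By Step 1, the vectors $\epsilon_i=\int_M\eta_if$ tend to zero. Apply \eqref{stable} to each component of $\eta_if-\epsilon_i\chi$. Since $\eta_i=1$ near the support of $\chi$ for large $i$, this gives $\liminf Q(\eta_if)\ge0$. Hence $\tau=0$ almost everywhere, and $u\equiv0$.
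\end{proof}

\begin{theorem}\label{general}
Let $M$ be a stable capillary hypersurface of finite type supported by $k\le n-2$ independent walls. Then $M$ is rotational or totally umbilical.
\end{theorem}

\begin{proof}
Suppose that $M$ is not totally umbilical. Since $\dim V=n+2-k\ge4$, we may take $e$ and $W$ from Proposition \ref{prop-sym}. Then $u_{ab}\equiv0$ for $a,b\in W$. It remains to show that the $W$-valued function
\[
G=x_e\,\nu_W-\nu_e\,x_W
\]
vanishes, for $\ip Ga=u_{ea}$ when $a\in W$. Put $w=\ip{G}{x_W}$.

We first claim that
\begin{equation}\label{zeros}
G=0\quad\text{wherever}\quad w=0 .
\end{equation}
Where $x_W\ne0$, the vector $\nu_W$ is parallel to $x_W$, so
\begin{equation}\label{G}
G=\frac{w\,x_W}{|x_W|^2}.
\end{equation}
At a point where $x_W=0$, differentiating $x_W\wedge\nu_W=0$ gives $dx_W\wedge\nu_W=0$. By \eqref{rank} the rank of $dx_W$ is at least two. So $\nu_W=0$ and $G=0$ at this point. This proves \eqref{zeros}.

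Next we show that $w$ does not change sign. Suppose that both $\{w>0\}$ and $\{w<0\}$ are nonempty. Since $\dim W\ge2$, there is a unit vector $a\in W$ with
\[
\int_{\{w>0\}}u_{ea}=0 .
\]
By \eqref{zeros}, $w$ has a constant strict sign on each nodal domain of $u_{ea}$. So Lemma \ref{lem-nodal} applies to $v=u_{ea}\mathbf 1_{\{w>0\}}$, which has mean zero and vanishes on the open set $\{w<0\}$. We get $u_{ea}=0$ on $\{w>0\}$. By \eqref{G}, $x_a=0$ on this open set, which is therefore flat. This is impossible, as $\ho\ne0$ on a dense set.

Finally, let $a$ run through an orthonormal basis of $W$. By Proposition \ref{prop-orth},
\[
\int_M|\ho|^2\,w=\sum_a\int_M|\ho|^2\,x_a\,u_{ea}=0 .
\]
Since $w$ does not change sign, $w\equiv0$. Then $G\equiv0$ by \eqref{zeros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(i)}, and of Theorem \ref{main2}]
The first is Theorem \ref{general} with $k=2$ and $M$ compact. The second follows from Theorem \ref{general} and Lemma \ref{lem-finite}.
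\end{proof}

\section{Stable rings in $\R^3$}\label{sec6}

We use the four vertex theorem in the following form. \emph{If a smooth simple closed curve in a plane or a round sphere is not a circle, then it contains four points, in cyclic order, at which the derivative of its geodesic curvature is alternately positive and negative.} In the plane, this is the statement that the curvature has at least two local maxima and two local minima, see \cite{DGPV07}. The spherical case follows by stereographic projection, which preserves osculating circles and the sign of the derivative of the curvature.

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(ii)}]
\textbf{Step 1. Curvature line coordinates.}
Identify $M$ conformally with $[0,T]\times(\R/2\pi\mathbf Z)$, so that its metric is $e^{2\omega}(ds^2+dy^2)$. By the Codazzi equations, $h_{ss}-h_{yy}-2ih_{sy}$ is a holomorphic function of $s+iy$. By \eqref{principal} it is real on the boundary, so it is a real constant $2p$. If $p=0$, then $M$ is totally umbilical. Assume $p\ne0$. The principal curvatures in the directions $\p_s$ and $\p_y$ are
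\[
\lambda_1=\frac H2+pe^{-2\omega},\qquad\lambda_2=\frac H2-pe^{-2\omega}.
\]

\textbf{Step 2. The function $\omega_y$ is a Jacobi field.}
The Gauss equation is
\[
\omega_{ss}+\omega_{yy}+\frac{H^2}{4}e^{2\omega}-p^2e^{-2\omega}=0 .
\]
Differentiating in $y$ and using $|h|^2=H^2/2+2p^2e^{-4\omega}$, we get $L\omega_y=0$.

On $\Gamma_j$ let $t=e^{-\omega}\p_y$. We have $\mu=\pm e^{-\omega}\p_s$, $D_t\nu=\lambda_2t$, $D_t\mu=(\p_\mu\omega)\,t$ and $D_t\oN_j=\kappa_jt$. Differentiating \eqref{angle} along $\Gamma_j$ gives
\begin{equation}\label{bdry}
\sin\theta_j\,\p_\mu\omega=\kappa_j+\cos\theta_j\,\lambda_2 ,
\end{equation}
that is,
\[
\pm\sin\theta_j\,\omega_s=\Big(\kappa_j+\frac H2\cos\theta_j\Big)e^{\omega}-p\cos\theta_j\,e^{-\omega}.
\]
We differentiate this in $y$ and multiply by $e^{-\omega}$ to obtain
\[
\sin\theta_j\,\p_\mu\omega_y=(\kappa_j+\cos\theta_j\,\lambda_1)\,\omega_y .
\]
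Since $\lambda_1=h_{\mu\mu}$, this says that $\p_\mu\omega_y=q\,\omega_y$.

\textbf{Step 3. The simple boundary curve is a circle.}
Let $\Gamma_j$ be a simple boundary curve. Its unit normal in $S_j$ is $\sin\theta_j\,\nu+\cos\theta_j\,\mu$. By \eqref{bdry}, its geodesic curvature in $S_j$ is
\[
\bar\kappa=\sin\theta_j\,\lambda_2+\cos\theta_j\,\p_\mu\omega=\frac{\lambda_2+\kappa_j\cos\theta_j}{\sin\theta_j},
\qquad\text{so}\qquad
\bar\kappa_y=\frac{2p\,e^{-2\omega}}{\sin\theta_j}\,\omega_y .
\]
Suppose that $\Gamma_j$ is not a circle. Then there are points $P_1,\dots,P_4$ in cyclic order on $\Gamma_j$, with $\omega_y>0$ at $P_1,P_3$ and $\omega_y<0$ at $P_2,P_4$. By Step 2 and Lemma \ref{lem-nodal}, the sets $\{\omega_y>0\}$ and $\{\omega_y<0\}$ are connected. So there are disjoint paths in $M$ from $P_1$ to $P_3$ and from $P_2$ to $P_4$. Filling in the other boundary component turns $M$ into a disk bounded by $\Gamma_j$, in which such paths must meet. This contradiction shows that $\Gamma_j$ is a circle, and hence that $\omega$ is constant on it.

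\textbf{Step 4. Conclusion.}
Let $\ell$ be the axis of the circle $\Gamma_j$, and let $K$ be the infinitesimal rotation about $\ell$. The field $K$ is tangent to $S_j$ and to $\Gamma_j$. So $u=\ip K\nu$ vanishes on $\Gamma_j$. The computation of Lemma \ref{lem-rot}, with the origin on $\ell$, gives $Lu=0$ on $M$ and $\p_\mu u=qu=0$ on $\Gamma_j$. By uniqueness in the Cauchy problem \cite{Aro57}, $u\equiv0$.

Thus $K$ is tangent to $M$ and induces a holomorphic vector field on it. As $|K|$ and $\omega$ are constant on $\Gamma_j$, this field equals a nonzero constant multiple of $\p_y$ on $\Gamma_j$, and hence on all of $M$. It follows that the other boundary curve also lies on a circle with axis $\ell$. The axis of a circle in a sphere passes through the center, and the axis of a circle in a plane is perpendicular to the plane. Since the two walls are independent, $\ell=Z$. Therefore $M$ is rotational.
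\end{proof}

\end{document}
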